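\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The noise in the spectrum of a random matrix polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the coefficients of a polynomial of fixed degree be independent
$n\times n$ matrices whose entries are i.i.d.\ with $4+\delta$ moments. We
prove that its centered log-determinant converges, as $n\to\infty$, to an
explicit log-correlated Gaussian field. Smooth eigenvalue statistics therefore
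obey a central limit theorem with no normalization. For complex Gaussian
entries we also treat sharp cutoffs: the number of eigenvalues in a smooth
domain is asymptotically normal with variance
$\ell\sqrt n/(2\pi^{3/2})+O(\log n)$, where $\ell$ is the length of the
boundary in a natural metric. The same holds for the winding number of the
determinant along a loop of Gaussian matrices, and the two-point function of
the winding density has the universal limit conjectured by Braun, Hahn,
Waltner, Gat and Guhr.
\end{abstract}

\section{Introduction}

Fix a degree $d\ge1$ and weights $c_0,\dots,c_d>0$, and form the {\em random
matrix polynomial}
\[
M(z)=\sum_{k=0}^d c_kz^kA_k .
\]
The entries of the $n\times n$ matrices $A_k$ are independent copies of a real
or complex random variable $\xi$ with
\[
\ev\xi=0,\qquad \ev|\xi|^2=1,\qquad \ev|\xi|^{4+\delta}<\infty
\quad\text{for some }\delta\in(0,2].
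\]
We speak of the {\em Gaussian case} when $\xi$ is a standard complex Gaussian.
The eigenvalues $z_1,z_2,\dots$ of $M$ are the zeros of $\det M$. For $n=1$ they
are the roots of a random polynomial, and for $d=1$ they form the spectrum of a
ratio of two random matrices. With
\[
K(z,w)=\sum_{k=0}^dc_k^2(z\bar w)^k,\qquad p(z)=\frac1{4\pi}\Delta\log K(z,z),
\]
their density for large $n$ is $np(z)$. Laws of large numbers of this kind are
due to Bordenave \cite{Bor} for $d=1$ and to Barbarino and Noferini \cite{BN}
in higher degree.

Our subject is the fluctuation about this law. For a single complex Ginibre
matrix, Rider and Vir\'ag \cite{RV} identified the fluctuation of the spectrum
in the bulk as an $H^1$-noise, and that of the characteristic polynomial as a
Gaussian free field. Their proof uses the determinantal structure of the
eigenvalues. A matrix polynomial is known to have such a structure only in the
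Gaussian case with $d=1$. We determine the noise for every degree and every
entry distribution as above.

Put $\tau=\ev\xi^2$ and $\kappa=\ev|\xi|^4-2-|\tau|^2$. Let $\psi(z)\in\CC^{d+1}$
be the unit vector with coordinates $\psi_k(z)=c_kz^k/\sqrt{K(z,z)}$, let
$\rho(z,w)=\ip{\psi(z)}{\psi(w)}$, and define
\begin{align*}
\Gamma(z,w)&=-\log\bigl(1-|\rho(z,w)|^2\bigr)-\log\bigl(1-|\tau\rho(z,\bar w)|^2\bigr)
+\kappa\sum_k|\psi_k(z)\psi_k(w)|^2,\\
\mu(z)&=\frac12\log\bigl(1-|\tau\rho(z,\bar z)|^2\bigr)-\frac\kappa2\sum_k|\psi_k(z)|^4 .
\end{align*}

\begin{theorem}[Noise limit]\label{noise}
Let $f:\CC\to\R$ be $C^2$ with compact support. As $n\to\infty$, the variable
$\sum_kf(z_k)-n\int fp\,d^2z$ converges in law to a normal with mean
$\frac1{4\pi}\int\mu\,\Delta f\,d^2z$ and variance
\[
\sigma_f^2=\frac1{16\pi^2}\iint\Delta f(z)\,\Delta f(w)\,\Gamma(z,w)\,d^2z\,d^2w .
\]
In the Gaussian case the convergence holds for all compactly supported
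$f\in H^1$, with mean zero and with $\sigma_f^2$ given by \eqref{h1} below.
\end{theorem}

To see the structure of the variance, write
\[
1-|\rho(z,w)|^2=\frac{|z-w|^2B(z,w)}{K(z,z)K(w,w)},\qquad
B(z,w)=\sum_{k<l}c_k^2c_l^2\Bigl|\frac{z^kw^l-z^lw^k}{z-w}\Bigr|^2 .
\]
The function $B$ is smooth and at least $c_0^2c_1^2$. When $\tau=\kappa=0$,
integration by parts gives
\begin{equation}\label{h1}
\sigma_f^2=\frac1{4\pi}\int|\nabla f|^2d^2z
-\frac1{16\pi^2}\iint f(z)f(w)\,\Delta_z\Delta_w\log B(z,w)\,d^2z\,d^2w .
\end{equation}
The first term is the $H^1$-noise of \cite{RV}. The second is a smooth
long-range correction, absent when $d=1$. Behind Theorem \ref{noise} is a limit
theorem for the determinant itself.

\begin{theorem}[The limiting field]\label{field}
Let $e_n=\ev\log|\det G|^2$ for an $n\times n$ matrix $G$ of independent
standard complex Gaussians, and let
\[
h_n(z)=\log|\det M(z)|^2-n\log K(z,z)-e_n .
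\]
For every bounded measurable $g:\CC\to\R$ of compact support, $\int gh_n\,d^2z$
converges in law to a normal with mean $\int g\mu\,d^2z$ and variance
$\iint g(z)g(w)\Gamma(z,w)\,d^2z\,d^2w$.
\end{theorem}

No smoothness of the law of $\xi$ is assumed, so random signs are covered.

An indicator function has infinite $H^1$ norm, and the number of eigenvalues in
a domain fluctuates on a larger scale. By the argument principle this number is
the winding number of $\det M$ along the boundary, and we study winding numbers
in general. For $x\in\CC^{d+1}$ write $A(x)=\sum_kx_kA_k$. Take a smooth loop
$\gamma$ in $\CC^{d+1}\setminus\{0\}$ whose projection to $\CC\mathbb P^d$ is an
embedding, and let $W_n$ be the winding number of $\det A(\gamma)$ about zero.
After reparametrizing $\gamma$ and multiplying it by a scalar function, we obtain
a path $x(s)$ with
\begin{equation}\label{lift}
\|x\|=\|x'\|=1,\qquad\ip{x'}x=0,\qquad x(s+\ell)=e^{i\theta}x(s)
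\end{equation}
for a constant $\theta$. Here $\ell$ is the Fubini--Study length of the loop. The
{\em winding density} is $\omega(s)=\frac d{ds}\log\det A(x(s))$.

\begin{theorem}[Winding numbers]\label{wind}
In the Gaussian case,
\begin{equation}\label{perim}
\Var W_n=\frac{\ell}{2\pi^{3/2}}\sqrt n+O(\log n),
\end{equation}
and $(W_n-\ev W_n)/\sqrt{\Var W_n}$ converges in law to a standard normal.
Moreover, for all $s$ and all $t\ne0$,
\begin{equation}\label{unfold}
\frac1n\,\ev\bigl[\omega(s)\,\omega(s+t/\sqrt n)\bigr]\to-\frac{1-e^{-t^2}}{t^2}.
\end{equation}
\end{theorem}

The map $\psi$ embeds $\CC$ in $\CC\mathbb P^d$ with length element
$\sqrt{\pi p(z)}\,|dz|$, so the following is a special case.

\begin{corollary}[Eigenvalue counts]\label{count}
In the Gaussian case, the number of eigenvalues of $M$ in a smooth Jordan domain
$D$ is asymptotically normal, with variance
\[
\frac{\sqrt n}{2\pi}\int_{\partial D}\sqrt{p(z)}\,|dz|+O(\log n).
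\]
\end{corollary}

In physics $W_n$ is the topological index of a one-dimensional chiral
Hamiltonian. Braun, Hahn, Waltner, Gat and Guhr \cite{BHWGG} found the limit
\eqref{unfold} for the loop $A_0\cos s+A_1\sin s$ and conjectured that it is
universal. Hahn, Kieburg, Gat and Guhr \cite{HKGG} treated the correlations and
moments for general loops spanned by two Gaussian matrices. Theorem \ref{wind}
allows any number of them. We do not prove Theorem \ref{wind} for non-Gaussian
entries.

\bigskip

{\bf Methods.} In the Gaussian case with $d=1$ the eigenvalues form the
spherical ensemble, which is determinantal by a theorem of Krishnapur \cite{Kr}.
Theorem \ref{noise} is then due to Rider and Vir\'ag \cite{RV2}, and the
normality of counts follows from Costin--Lebowitz \cite{CL} and Soshnikov
\cite{So}. Chafa\"i, Garc\'ia-Zelada and Xu \cite{CGX} have recently studied
singular statistics of this ensemble and, by comparison with it, of certain
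non-Gaussian ratios. The opposite regime, where $n$ is fixed and the density of
zeros grows, is treated by Wiener chaos in \cite{ST,Kr0,SZ,BuS}. For a single
i.i.d.\ matrix, smooth statistics are covered by Cipolloni, Erd\H os and
Schr\"oder \cite{CES}, and their evolution in time by Bourgade, Cipolloni and
Hartung \cite{BCH}. For counts in that model, Cipolloni, Erd\H os and Kolupaiev
\cite{CEK} show that the variance is of smaller order than the mean. We know of
no earlier central limit theorem for matrix polynomials with $d\ge2$ and
$n\to\infty$.

We start from the plan of \cite{RV}. There, symmetry turns the cumulants of a
determinantal process into sums over flows on a cycle, the flows that stay among
the occupied levels cancel, and a variance estimate carries the resulting limit
theorem over to rough test functions. Although the eigenvalues of $M$ are not
available as a determinantal process, the singular values of any {\em two} of
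the Gaussian matrices $A(x)$ are. Counting the surviving flows on a cycle with
two vertices gives an exact covariance formula (Section \ref{sec:flows}), which
supplies all the variance estimates for rough statistics (Section
\ref{sec:var}). It also shows that short pieces of a loop see only a spherical
ensemble, whose higher cumulants we can use.

Distant points are handled by revealing the rows one at a time. For one
determinant this is Girko's method of perpendiculars; see \cite{NV,BPZ}. For a
family of determinants one needs the angle between the kernels of two correlated
rectangular matrices, and we find a linear equation for it. Given all but a
bounded number of rows, $W_n$ is then nearly normal with a random variance, and
the fourth cumulants of the spherical ensemble force this variance to
concentrate (Section \ref{sec:conc}). The linear equation survives for general
entries, which leads to Theorems \ref{noise} and \ref{field} (Section
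\ref{sec:univ}).

\section{Facts about rows, kernels and pencils}

The inner product $\ip xy$ is linear in $x$. For unit vectors $x,y$ we write
\[
L(x)=\log|\det A(x)|^2,\qquad\Theta=\Theta(x,y)=|\ip xy|^2 .
\]
Constants $c,C>0$ never depend on $n$.

Let $a_1(x),\dots,a_n(x)$ be the rows of $A(x)$. Let $\FF_j$ be generated by the
rows $j+1,\dots,n$ of all the $A_k$, and let $P_j(x)$ be the orthogonal
projection onto the common kernel of $a_{j+1}(x),\dots,a_n(x)$. The squared
distance from $a_j$ to the span of the later rows is $S_j=a_jP_ja_j^*$, so
$L=\sum_{j=1}^n\log S_j$. The partial sum
\[
L_J(x)=\sum_{j>J}\log S_j(x)
\]
is the log-determinant of the Gram matrix of the last $n-J$ rows.

\begin{lemma}\label{identity}
Let $A,A'$ be $(n-j)\times n$ matrices of full rank, with rows $a_k,a_k'$ and
kernel projections $P,P'$. Let $P_{(k)},P'_{(k)}$ be the kernel projections once
row $k$ is deleted, and put $S_{(k)}=a_kP_{(k)}a_k^*$ and
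$S'_{(k)}=a'_kP'_{(k)}a_k'^*$. For any $\rho\in\CC$, with $b_k=a_k'-\rho a_k$,
\[
j-\Tr PP'=\sum_k\frac{b_kPP'_{(k)}a_k'^*}{S'_{(k)}},\qquad
P=P_{(k)}-\frac{P_{(k)}a_k^*a_kP_{(k)}}{S_{(k)}} .
\]
\end{lemma}

\begin{proof}
The vectors $P'_{(k)}a_k'^*/S'_{(k)}$ lie in $(\ker A')^\perp$ and are dual to the
rows of $A'$. Hence $1-P'=\sum_kP'_{(k)}a_k'^*a_k'/S'_{(k)}$. Multiply by $P$,
take the trace, and use $a_kP=0$. The second formula is one step of the
Gram--Schmidt procedure.
\end{proof}

\begin{lemma}\label{goverlap}
In the Gaussian case, for $1\le j<n$ and $\Theta(x,y)<1$,
\[
\ev\Tr P_j(x)P_j(y)\le\frac{j(2j+1)}{(n-j)(1-\Theta)} .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{identity} to the last $n-j$ rows of $A(x)$ and $A(y)$, with
$\rho=\ip yx$. The $b_k$ are independent of $A(x)$ and have entries of variance
$1-\Theta$. Put $T=\Tr PP'$. Gaussian integration by parts in $b_k$, followed by
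the second formula of the lemma for $P'$, gives
\[
j-\ev T=(n-j)(1-\Theta)\,\ev\bigl[T/S'_{(1)}\bigr].
\]
Condition on the rows other than the deleted one. Then $T$ and $S'_{(1)}$ depend
on the underlying Gaussian row in $\CC^{(d+1)n}$ only through its projection $g$
onto a subspace of dimension at most $2j+2$. Further, $S'_{(1)}\le\|g\|^2$, while
$T$ depends only on $g/\|g\|$, which is independent of $\|g\|$. Since
$\ev\|g\|^{-2}\ge1/(2j+1)$, we get $\ev[T/S'_{(1)}]\ge\ev T/(2j+1)$.
\end{proof}

\subsection*{The spherical ensemble}

Take orthonormal vectors $x,x'$, and let $y(\zeta)$ be the unit vector in the
direction of $x+\zeta x'/\sqrt n$. In the Gaussian case the zeros
$\zeta_1,\dots,\zeta_n$ of $\det A(y(\zeta))$ are determinantal \cite{Kr}. Their
kernel with respect to area is
\begin{equation}\label{sphker}
\mathcal K_n(\zeta,\zeta')=\frac1\pi\,
\frac{(1+\zeta\bar\zeta'/n)^{n-1}}{[(1+|\zeta|^2/n)(1+|\zeta'|^2/n)]^{(n+1)/2}} .
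\end{equation}
It is bounded by $1/\pi$ and converges locally uniformly to the kernel of the
infinite Ginibre process, whose modulus is $e^{-|\zeta-\zeta'|^2/2}/\pi$. We use
the cumulant formula of \cite{CL,So} in the form given in \cite{RV}: the joint
cumulant of the statistics $\sum_if_1(\zeta_i),\dots,\sum_if_k(\zeta_i)$ equals
\begin{equation}\label{cum}
\sum_{m=1}^k\frac{(-1)^{m-1}}m\sum_{\sigma:[k]\twoheadrightarrow[m]}
\int_{\CC^m}\prod_{l=1}^kf_l(w_{\sigma(l)})\;
\mathcal K_n(w_1,w_2)\cdots\mathcal K_n(w_m,w_1),
\end{equation}
where the inner sum runs over surjections.

\section{Flows and the covariance of the log-determinant}\label{sec:flows}

The entries are Gaussian in this section and the next two.

\begin{lemma}\label{cov}
For $0\le J<n$ we have $\Cov(L_J(x),L_J(y))=\sum_{k\ge1}\alpha_{k,J}\Theta^k$,
where
\[
\alpha_{k,0}=\frac{\min(k,n)}{k^2},\qquad
0\le\alpha_{k,J}\le\alpha_{k,0}\,(1+k/n)^{-J}.
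\]
\end{lemma}

For $J=0$ this is a form of the two-point function of the spherical ensemble. It
interpolates between the dilogarithm familiar from \cite{ST,SZ} and
$-\log(1-\Theta)$.

\begin{proof}
Put $N=n-J$. After multiplying $y$ by a phase, the last $N$ rows of $A(x)$ and of
$A(y)$ are a stationary matrix Ornstein--Uhlenbeck process observed at two times.
By K\"onig and O'Connell \cite{KO} and the usual change of time, its squared
singular values $\lambda_1,\dots,\lambda_N$ are the Vandermonde $h$-transform of
independent Laguerre diffusions of parameter $J$. Explicitly, let $\phi_i$ be the
orthonormal polynomials for the weight $\lambda^Je^{-\lambda}$. The functions
\[
\frac{\det[\phi_{i_a}(\lambda_b)]_{a,b\le N}}{\det[\phi_{a-1}(\lambda_b)]_{a,b\le N}},
\qquad0\le i_1<\dots<i_N,
\]
form an orthonormal basis of symmetric functions under the stationary law, and
the transition operator multiplies them by $\Theta^{\sum_a(i_a-a+1)}$.

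Multiplying the denominator by $\sum_b\log\lambda_b$ replaces one index $i<N$ by
an index $i'$, with coefficient
$H_{ii'}=\int\log\lambda\;\phi_i\phi_{i'}\,\lambda^Je^{-\lambda}d\lambda$. The terms
with $i'=i$ make up the mean, and the other terms with $i'<N$ vanish. Only the
flows $i\to i'\to i$ that leave the occupied levels remain:
\[
\Cov(L_J(x),L_J(y))=\sum_{i<N\le i'}H_{ii'}^2\,\Theta^{i'-i}.
\]

Let $\mathsf L_i$ be the classical Laguerre polynomials of parameter $J$, with
squared norms $\nu_i=(i+J)!/i!$. They satisfy
\[
(\lambda^{J+1}e^{-\lambda}\mathsf L_i')'=-i\lambda^Je^{-\lambda}\mathsf L_i,\qquad
\mathsf L_i'=-\sum_{l<i}\mathsf L_l .
\]
For $i'=i+k>i$, one integration by parts yields
\[
k\int\log\lambda\;\mathsf L_i\mathsf L_{i'}\,\lambda^Je^{-\lambda}d\lambda
=\int(\mathsf L_i\mathsf L_{i'}'-\mathsf L_{i'}\mathsf L_i')\,\lambda^Je^{-\lambda}d\lambda=-\nu_i .
\]
Thus $H_{ii'}^2=k^{-2}\prod_{l=1}^J\frac{i+l}{i+k+l}$, and each factor of the
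product is at most $n/(n+k)$. There are $\min(k,N)$ flows with $i'-i=k$.
\end{proof}

We record two consequences. The kernels $\Theta^k$ are positive definite and
$\alpha_{k,0}\le1/k$. Hence, for any finite real signed measure $\nu$ on unit
vectors for which the right side converges absolutely,
\begin{equation}\label{energy}
\Var\int L\,d\nu\le-\iint\log(1-\Theta)\,d\nu\,d\nu .
\end{equation}
Also, $\ev L(x)$ does not depend on $x$, and $1-\Theta^k\le\sqrt{k(1-\Theta)}$, so
\begin{equation}\label{incr}
\ev|L(x)-L(y)|^2\le C\sqrt{n(1-\Theta)} .
\end{equation}
In particular, moving $x$ by $O(1/n)$ changes $L(x)$ by $o(1)$ in $L^2$. This
already determines the local statistics.

\begin{corollary}
For every $w\in\CC$, the points $\sqrt{\pi np(w)}\,(z_k-w)$ converge in law to the
infinite Ginibre process.
\end{corollary}

\begin{proof}
Take $x=\psi(w)$ and a suitable $x'$. For bounded $\zeta$, the vector
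$\psi(w+\zeta/\sqrt{\pi np(w)})$ agrees with $y(\zeta)$ up to a phase and an error
$O(1/n)$. For either process, the centered statistic of $f\in C_c^2$ is
$\frac1{4\pi}\int L\,\Delta f\,d^2\zeta$. By \eqref{incr} the two differ by $o(1)$
in $L^2$. Both means tend to $\frac1\pi\int f$, and \eqref{sphker} identifies the
limit.
\end{proof}

\begin{proof}[Proof of \eqref{unfold}]
Extend $L$ by its formula, and $\Theta$ by scale invariance, to all nonzero
vectors. Then $\omega(s)$ is the holomorphic derivative of $L$ at $x=x(s)$ in the
direction $x'=x'(s)$. Write $y=x(s')$, $y'=x'(s')$, and suppose $\Theta<1$. By
\eqref{lift} the derivatives of $\|x\|^2$ and $\|y\|^2$ in these directions vanish.
Differentiating Lemma \ref{cov} gives
\begin{equation}\label{twopoint}
\begin{split}
\ev[\omega(s)\omega(s')]&=\ip{x'}y\ip{y'}x\sum_{k\ge1}\min(k,n)\Theta^{k-1}\\
&=\ip{x'}y\ip{y'}x\,\frac{1-\Theta^n}{(1-\Theta)^2}.
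\end{split}
\end{equation}
To justify the differentiation, note that for $\beta<2$ the moment
$\ev|\det(G+H)|^{-\beta}$ is bounded uniformly in the deterministic matrix $H$,
as one sees row by row. Conditioning on $A(x)$, we find that for fixed $n$ the
product of the two derivatives is bounded in $L^{3/2}$, locally uniformly on
$\{\Theta<1\}$. So the differentiated identity holds in the sense of
distributions, and both of its sides are continuous.

When $s'=s+t/\sqrt n$ we have $\ip{x'}y\ip{y'}x\sim-t^2/n$ and
$1-\Theta\sim t^2/n$. Substitute these in \eqref{twopoint}.
\end{proof}

\section{The variance of the winding number}\label{sec:var}

The integral $\int_0^\ell|\det A(x(s))|^{-1}ds$ has finite mean, so almost surely
the determinant has no zero on the loop. Since $A(x')$ is independent of $A(x)$,
the integrable variable $\omega=\Tr A(x)^{-1}A(x')$ has mean zero. Introduce the
unit vectors
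\[
x(s,u)=x(s)\cos u-i\,x'(s)\sin u .
\]
Then
\[
W_n-\ev W_n=\frac1{2\pi}\int_0^\ell\operatorname{Im}\omega(s)\,ds
=\frac1{4\pi}\int_0^\ell\partial_uL(x(s,u))\Big|_{u=0}ds .
\]
We replace the derivative by a difference quotient. For an arc $I$ of the circle
$\mathbb T=\R/\ell\mathbb Z$, define the centered variables
\[
D_J(I,u)=\frac1{4\pi u}\int_I\bigl[L_J(x(s,u))-L_J(x(s,0))\bigr]ds .
\]
At $u=0$ the two partial derivatives of $x(s,u)$ are $x'$ and $-ix'$. So for some
$u_0>0$ the annulus $\mathbb T\times[-u_0,u_0]$ is embedded in $\CC\mathbb P^d$. For
$\Theta=\Theta(x(s,u),x(s',u'))$ with both points in this annulus,
\begin{equation}\label{sep}
1-\Theta\ge c\,|s-s'|^2,
\end{equation}
where $|s-s'|$ is the distance in $\mathbb T$.

\begin{lemma}\label{var}
Formula \eqref{perim} holds. Let
$\delta_J=\int_0^\infty\min(t,1)\,t^{-3/2}(1+t)^{-J}dt$, which tends to zero as
$J\to\infty$. For $u=\ep/\sqrt n\le u_0$,
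\begin{align}
\ev D_J(I,u)^2&\le C\delta_J|I|\sqrt n,\label{varJ}\\
\ev\bigl(W_n-\ev W_n-D_0(\mathbb T,u)\bigr)^2&\le C\sqrt{\ep n},\label{varep}
\end{align}
where $C$ depends only on the loop.
\end{lemma}

\begin{proof}
The function $1-\Theta$ is smooth, periodic and nonnegative, so
$|\nabla\Theta|\le C\sqrt{1-\Theta}$. By the chain rule, every derivative of
$\Theta^k$ of order $r\le4$ is bounded by $Ck^{r/2}e^{-k(1-\Theta)/2}$. Consider the
tensor
\[
v_k(u)=\int_Ix(s,u)^{\otimes k}\otimes\overline{x(s,u)}^{\,\otimes k}ds,
\qquad\ip{v_k(u)}{v_k(u')}=\iint_{I^2}\Theta^k\,ds\,ds' .
\]
With \eqref{sep} we obtain, for $|u|\le u_0$,
\[
\|v_k'(u)\|^2\le C|I|k^{1/2},\qquad\|v_k''(u)\|^2\le C|I|k^{3/2}.
\]
By Lemma \ref{cov}, as $u$ varies the variables $D_J(I,u)$ have the same inner
products as the sequences
\[
\Bigl(\sqrt{\alpha_{k,J}}\;\frac{v_k(u)-v_k(0)}{4\pi u}\Bigr)_{k\ge1}.
\]
As $\sum_k\alpha_{k,J}k^{1/2}\le\delta_J\sqrt n$, this proves \eqref{varJ}.

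Now take $I=\mathbb T$ and $J=0$. By dominated convergence $D_0(\mathbb T,u)$
converges in $L^2$ as $u\to0$, necessarily to its almost sure limit $W_n-\ev W_n$.
The left side of \eqref{varep} is therefore at most
\[
C\sum_k\alpha_{k,0}\,k^{1/2}\min(1,u^2k)\le Cu^{1/2}\sum_k\alpha_{k,0}\,k^{3/4}
\le C\sqrt{\ep n}.
\]

It also follows that $\Var W_n=\frac1{16\pi^2}\sum_k\alpha_{k,0}\|v_k'(0)\|^2$. The
Taylor expansion of $1-\Theta$ in $(s-s',u,u')$ begins with $(s-s')^2+(u-u')^2$. At
$u=u'=0$ this gives $\partial_u\partial_{u'}\Theta=2+O(|s-s'|)$, while
$\partial_u\Theta$ and $\partial_{u'}\Theta$ are $O(|s-s'|^2)$. By Laplace's method,
\[
\|v_k'(0)\|^2=\iint\partial_u\partial_{u'}\Theta^k\,ds\,ds'=2\ell\sqrt{\pi k}+O(1).
\]
Finally $\sum_k\alpha_{k,0}k^{1/2}=4\sqrt n+O(1)$ and $\sum_k\alpha_{k,0}=O(\log n)$.
\end{proof}

\section{Concentration and asymptotic normality}\label{sec:conc}

Fix $\ep>0$, $J\ge1$ and $R\ge2$, and put $u=\ep/\sqrt n$. Cut $\mathbb T$ into
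consecutive arcs $I$ of length $R/\sqrt n$, the last one possibly shorter, and
write
\[
X_I=D_0(I,u),\qquad\tilde X_I=D_0(I,u)-D_J(I,u),\qquad
U=n^{-1/4}\sum_I\tilde X_I .
\]
By Lemma \ref{var}, $U$ is close to $n^{-1/4}(W_n-\ev W_n)$ when $\ep$ is small and
$J$ is large. We begin with the input from the cumulant formula.

\begin{lemma}\label{lln}
As $n\to\infty$, $\ n^{-1/2}\sum_I(X_I^2-\ev X_I^2)\to0$ in $L^1$.
\end{lemma}

\begin{proof}
Group the full arcs into blocks of $m$ consecutive ones. At most $m$ arcs are left
over, and they are negligible by \eqref{varJ}. It suffices to show that
\begin{equation}\label{block}
\lim_{m\to\infty}\limsup_{n\to\infty}\;\sup_{\text{blocks}}\;
\ev\Bigl|\frac1m\sum_{I\in\text{block}}(X_I^2-\ev X_I^2)\Bigr|=0 .
\end{equation}
For the block starting at $s$, form the spherical ensemble $\{\zeta_i\}$ of the
pair $x(s),x'(s)$. For bounded $t$ and $v$,
\[
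x(s+t/\sqrt n,\,v/\sqrt n)=y(t-iv)+O(1/n),
\]
uniformly in $s$. Also $L(y(\zeta))$ equals $\sum_i\log|\zeta-\zeta_i|^2$, up to a
random constant and a deterministic function. By \eqref{incr}, the variable $X_I$
of the arc numbered $a=0,\dots,m-1$ is within $o(1)$ in $L^2$ of the centered
statistic of $g(\cdot-aR)$, where
\[
g(\zeta)=\frac1{4\pi\ep}\int_0^R\log\Bigl|\frac{\zeta-t+i\ep}{\zeta-t}\Bigr|^2dt .
\]

This $g$ is the potential of a compactly supported signed measure with total mass
zero and finite energy, so $\nabla g\in L^2$. In the plane, such a function can be
approximated in the Dirichlet seminorm by functions $\tilde g\in C_c^\infty$. By
\eqref{energy}, the statistic of any translate of $g-\tilde g$ has variance at
most $\frac1{4\pi}\int|\nabla(g-\tilde g)|^2$. Hence it is enough to prove
\eqref{block} for the centered statistics $Z_a$ of $\tilde g(\cdot-aR)$, whose joint
law does not depend on the block.

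Now $\Cov(Z_a^2,Z_b^2)$ is $2\Cov(Z_a,Z_b)^2$ plus the joint cumulant of
$Z_a,Z_a,Z_b,Z_b$. By \eqref{cum} it is bounded uniformly in $a,b,n$. When the two
supports are disjoint, each nonzero term of \eqref{cum} has an edge of the cycle
that joins them. By \eqref{sphker}, then,
$\limsup_n|\Cov(Z_a^2,Z_b^2)|\le Ce^{-c|a-b|^2}$. Thus
$\limsup_n\Var(m^{-1}\sum_aZ_a^2)\le C/m$.
\end{proof}

\subsection*{The last rows to be revealed}

Choose an $\FF_J$-measurable $n\times J$ isometry $Q(x)$ onto the range of $P_J(x)$,
and let $G(x)$ be the product of the first $J$ rows of $A(x)$ with $Q(x)$. Then
$L(x)-L_J(x)=\log|\det G(x)|^2$. Given $\FF_J$, the $G(x)$ are jointly Gaussian
$J\times J$ matrices, each with independent standard entries. The cross-covariance
of $G(x)$ and $G(y)$ has operator norm at most
\[
r(x,y)=\|P_J(x)P_J(y)\|\le1 .
\]
Let $F(G)=\log|\det G|^2-e_J$. We have
\[
U=n^{-1/4}\int F(G(x))\,d\nu(x),
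\]
where $\nu$ is the measure $\pm\frac{\sqrt n}{4\pi\ep}ds$ on the two curves $x(s,u)$
and $x(s,0)$. Since $r^2\le\Tr P_J(x)P_J(y)$, Lemma \ref{goverlap} and \eqref{sep}
show that for points of these curves
\begin{equation}\label{rdecay}
\ev\,r(x,y)^2\le\frac{C_J}{1+n|s-s'|^2}.
\end{equation}
The function $F$ is even and centered, so its Hermite expansion has only terms of
degree at least two. For any such function $F_1$, Mehler's formula gives
\begin{equation}\label{mehler}
\bigl|\ev[F_1(G(x))F_1(G(y))\mid\FF_J]\bigr|\le\|F_1\|_2^2\,r(x,y)^2 .
\end{equation}

\begin{lemma}\label{mixture}
Let $V=\ev[U^2\mid\FF_J]$. For every $t\in\R$,
$\ \ev[e^{itU}\mid\FF_J]-e^{-t^2V/2}\to0$ in probability.
\end{lemma}

\begin{proof}
Constants here may depend on $\ep$ and $J$. Let $\mathbf r$ be the integral
operator with kernel $r$ on $L^2(|\nu|)$. By \eqref{rdecay},
$\ev\|\mathbf r\|_{HS}^2\le C\sqrt n$. By \eqref{mehler}, replacing $F$ with a
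partial sum $\tilde F$ of its Hermite expansion changes $U$ by at most
$C\|F-\tilde F\|_2$ in $L^2$. So we may assume that, given $\FF_J$, the variable $U$
is a sum of multiple Wiener integrals of bounded orders $k\ge2$.

We use the theorem of Nualart--Peccati and Peccati--Tudor \cite{NP,PT}: multiple
integrals of fixed distinct orders converge jointly to independent normals if
their variances converge and, for each kernel $f_k$, the contractions
$f_k\otimes_lf_k$ with $1\le l<k$ tend to zero. Our kernels have the form
$f_k=n^{-1/4}\int\iota_x^{\otimes k}F_k\,d\nu(x)$, where $F_k$ is a fixed tensor and
the $\iota_x$ are isometries with $\|\iota_x^*\iota_y\|\le r(x,y)$. As $r\le1$,
\[
\|f_k\otimes_lf_k\|^2\le\frac Cn\int r(x_1,x_2)r(x_2,x_3)r(x_3,x_4)r(x_4,x_1)\,d|\nu|^{\otimes4}
\le\frac Cn\|\mathbf r\|^2\|\mathbf r\|_{HS}^2 .
\]
The part of $\mathbf r$ with $|s-s'|\le n^{-1/3}$ has norm at most $Cn^{1/6}$, by
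the Schur test. By \eqref{rdecay}, the remaining part has expected squared
Hilbert--Schmidt norm at most $Cn^{1/3}$. So the right side is $O(n^{-1/6})$ in
probability. The conditional variances are tight, and the lemma follows by
passing to subsequences.
\end{proof}

\begin{lemma}\label{concV}
We have $\limsup_n\ev|V-\ev V|\le C\sqrt{\delta_J}$, where $C$ depends only on the
loop.
\end{lemma}

\begin{proof}
We compare $V$ with $n^{-1/2}\sum_IX_I^2$ in three steps. First, by \eqref{rdecay}
and \eqref{mehler}, pairs of distinct arcs contribute little:
\[
\ev\Bigl|V-n^{-1/2}\sum_I\ev[\tilde X_I^2\mid\FF_J]\Bigr|\le C_{\ep,J}\frac{\log R}R
\]
for large $n$.

Second, $n^{-1/2}\sum_I(\tilde X_I^2-\ev[\tilde X_I^2\mid\FF_J])\to0$ in $L^2$.
Indeed, $\Cov(\tilde X_I^2,\tilde X_{I'}^2\mid\FF_J)$ is the integral, against a
measure of bounded total variation, of
\[
\Cov\bigl(F(G(x_1))F(G(x_2)),\,F(G(x_3))F(G(x_4))\mid\FF_J\bigr),
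\]
with $x_1,x_2$ over $I$ and $x_3,x_4$ over $I'$. As $F$ is continuous almost
everywhere and has all moments, this is a continuous function on the compact set
of possible joint covariance matrices. It vanishes when the first pair of
matrices is uncorrelated with the second. By \eqref{rdecay} it tends to zero in
$L^1$, uniformly over arcs at distance at least $n^{-1/4}$. There are only $o(n)$
other pairs of arcs.

Third, \eqref{varJ} and the Cauchy--Schwarz inequality give
\[
n^{-1/2}\,\ev\sum_I|\tilde X_I^2-X_I^2|\le C\sqrt{\delta_J},
\]
with $C$ depending only on the loop. Together with Lemma \ref{lln}, these steps
place $V$ within $C\sqrt{\delta_J}+C_{\ep,J}R^{-1}\log R+o(1)$ of a deterministic
number in $L^1$. Since $V$ does not depend on $R$, we may let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wind}]
Only normality remains. By Lemmas \ref{mixture} and \ref{concV},
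\[
\limsup_n\bigl|\ev e^{itU}-e^{-t^2\ev U^2/2}\bigr|\le Ct^2\sqrt{\delta_J}.
\]
By Lemma \ref{var}, the squared $L^2$ distance from $U$ to
$n^{-1/4}(W_n-\ev W_n)$ is at most $C(\sqrt\ep+\delta_J)$, and the variance of the
latter converges. Let $J\to\infty$ and $\ep\to0$.
\end{proof}

\section{Universality for general entries}\label{sec:univ}

We return to a general $\xi$ and put $q=2+\delta/2\in(2,3]$. For unit $x$, the
entries of $A(x)$ are i.i.d.\ with mean zero, variance one and $2q$-th moment
bounded uniformly in $x$. Call any matrix with these properties {\em admissible}.
If the coordinate pairs of two rows $a,a'$ are independent and centered, with
bounded $2q$-th moments, then Burkholder's inequality gives the standard estimate
(compare \cite[Lemma B.26]{BS})
\begin{equation}\label{quad}
\|aHa'^*-\ev\,aHa'^*\|_{L^q}\le C\|H\|_{HS}.
\end{equation}

\begin{lemma}\label{tail}
If $a$ is a row of an admissible matrix and $P$ is a deterministic projection of
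rank at least $j$, then $\pr(aPa^*\le j/16)\le Ce^{-cj}$.
\end{lemma}

\begin{proof}
We may assume that the rank is $j$. Let $y$ be the difference of two independent
copies of $a$. The square of our probability is at most
$\pr(\|yP\|\le\sqrt j/2)$, and we may multiply the $y_i$ by independent random
signs. Choose a constant $\Lambda$ with $\ev[|y_i|^2;|y_i|\le\Lambda]\ge1$. By
Hoeffding's inequality, $\sum_{|y_i|\le\Lambda}P_{ii}|y_i|^2\ge j/2$ outside an event
of probability $e^{-cj}$. Condition on such a $y$ and on the signs of its
coordinates larger than $\Lambda$. The norm is then a convex $\Lambda$-Lipschitz
function of the other signs, with mean square at least $j/2$. Talagrand's
concentration inequality finishes the proof.
\end{proof}

Let $A,A'$ be admissible $n\times n$ matrices whose pairs of corresponding entries
are i.i.d., with $\ev A'_{11}\bar A_{11}=\rho$ and $\sigma^2=1-|\rho|^2>0$. Define the
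kernel projections $P_j,P_j'$ as before, and put
\[
T_j=\Tr P_jP_j',\qquad N_j=\sum_i(P_j)_{ii}(P_j')_{ii},\qquad
t_j=\ev T_j,\qquad u_j=\ev\sum_i(P_j)_{ii}^2 .
\]

\begin{lemma}\label{overlap}
For $j\le n/2$ and $\sigma^2\ge n^{-1/8}$,
\begin{equation}\label{tbound}
t_j\le\frac{C\max(j,n^{1/3})^2}{n\sigma^4},\qquad u_j\le\frac{C\max(j,n^{1/3})^2}n .
\end{equation}
For all $n$ and $\sigma$ we have $\sum_jj^{-2}\,\ev(T_j+N_j)\le C(1+|\log\sigma|)$. For
a fixed law of the entries, as $n\to\infty$,
\begin{equation}\label{tlimit}
|\rho|^2\sum_{j=1}^n\frac{T_j}{j^2}\to-\log\sigma^2,\qquad
\sum_{j=1}^n\frac{N_j}{j^2}\to1\qquad\text{in }L^1 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for $n^{1/3}\le j<n$,
\begin{equation}\label{teq}
\frac{j-t_j}{n-j}=\frac{\sigma^2t_{j+1}}{j+1}
+O\Bigl(\frac{t_{j+1}+\sqrt{t_{j+1}}}{j^{3/2}}+n^{-10}\Bigr),
\end{equation}
and that $u_j$ satisfies the same relation with $\sigma=1$.

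Apply Lemma \ref{identity} to the last $n-j$ rows. Dropping the index $k$, write
$\tilde P,\tilde P'$ for the projections with one row deleted and
$H=\tilde P\tilde P'$. The corresponding summand is
\begin{equation}\label{summand}
\frac{bHa'^*}{S'}-\frac{(b\tilde Pa^*)(aHa'^*)}{SS'} .
\end{equation}
By Lemma \ref{tail}, outside an event of probability $Cne^{-cj}$ all the $S_{(k)}$
and $S'_{(k)}$ exceed $j/16$, and in particular both matrices have full rank.
Replace $S,S'$ in \eqref{summand} by their maxima with $j/16$. The result has
polynomially bounded $L^{q/2}$ norm, so by H\"older's inequality its mean is
$(j-t_j)/(n-j)+O(n^{-10})$.

Condition on the other rows, which for the same reason we may take to have full
rank. Put $\tilde T=\Tr H=\|H\|_{HS}^2$ and use \eqref{quad}. The form $bHa'^*$ has
mean $\sigma^2\tilde T$. Both it and $aHa'^*$ have $L^2$ norm at most
$\tilde T+C\tilde T^{1/2}$. The form $b\tilde Pa^*$ has mean zero and $L^2$ norm at
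most $C\sqrt j$. The truncated $1/S'$ differs from $1/(j+1)$ by $O(j^{-3/2})$ in
$L^2$. Now \eqref{teq} follows from the Cauchy--Schwarz and Jensen inequalities.

For $u_j$, let $E$ be an independent diagonal matrix of random signs, and take
$A'=AE$ and $b=a'=aE$. Then $P_j'=EP_jE$ and $\ev T_j=u_j$. The first term of
\eqref{summand} is treated as before, conditioning also on $E$. The two factors in
the second term are $aE\tilde Pa^*$ and $a\tilde PE\tilde Pa^*$. Both have
conditional mean $\Tr E\tilde P$, whose mean square is $u_{j+1}\le Cj$. Their
unconditional $L^2$ norms are thus at most $C\sqrt j$ and $C\sqrt{u_{j+1}}$. This
proves the claim.

If $n^{1/3}\le j\le n/2$ and $\sigma^2\ge n^{-1/8}$, the error $t_{j+1}j^{-3/2}$ is
absorbed by the main term of \eqref{teq} for large $n$. We get
\[
t_{j+1}\le C\Bigl(\frac{j^2}{n\sigma^2}+\frac1{j\sigma^4}\Bigr)\le\frac{Cj^2}{n\sigma^4}.
\]
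The same applies to $u_{j+1}$, and both sequences increase with $j$. This gives
\eqref{tbound}. Lemma \ref{tail} also gives $t_j\le\ev\operatorname{rank}P_j\le Cj$,
and $\ev N_j$ is bounded through \eqref{tbound} by Cauchy--Schwarz. The bound on
$\sum_jj^{-2}\ev(T_j+N_j)$ follows by taking the better estimate for each $j$.
When $\sigma^2<n^{-1/8}$, use $\log n\le C|\log\sigma|$.

By \eqref{tbound}, the indices $j\le\ep n$ contribute at most
$C\ep\sigma^{-4}+o(1)$ to the sums in \eqref{tlimit}. Deleting a row changes $T_j$
by at most $2$. Hence $|t_{j+1}-t_j|\le2$, and $\Var T_j\le Cn$ by the Efron--Stein
inequality. For $j\ge\ep n$, equation \eqref{teq} becomes
\[
t_j=\frac{j^2}{j+(n-j)\sigma^2}+O_\ep(\sqrt n),\qquad u_j=\frac{j^2}n+O_\ep(\sqrt n).
\]
The first limit follows because
$\int_0^1|\rho|^2(s+(1-s)\sigma^2)^{-1}ds=-\log\sigma^2$. The formula for $u_j$ says
that $\ev\sum_i((P_j)_{ii}-j/n)^2=O_\ep(\sqrt n)$, and the same holds for $P_j'$. So
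$\ev|N_j-j^2/n|=o(n)$ uniformly in $j\ge\ep n$, which gives the second limit.
\end{proof}

\subsection*{Convergence of the field}

We now prove Theorem \ref{field}. The points $z,w$ range over a fixed disk,
centered at the origin, that contains the support of $g$. Write $P_j(z)$ and
$S_j(z)$ for $P_j(\psi(z))$ and $S_j(\psi(z))$. With $\gamma_j$ a Gamma$(j)$
variable and $0\le\eta\le1/16$, put
\[
Y_j^\eta(z)=\log\max(S_j(z)/j,\eta),\qquad m_j^\eta=\ev\log\max(\gamma_j/j,\eta),
\]
and $h_n^\eta=\sum_j(Y_j^\eta-m_j^\eta)$. Then $h_n^0=h_n$.

\medskip\noindent{\em Step 1: truncation.} We show that $\int g(h_n^\eta-h_n)$
tends to zero in probability as $n\to\infty$ and then $\eta\to0$.

Tao and Vu \cite[Theorem 2.1]{TV} prove the following for i.i.d.\ entries of
finite nonzero variance. Given $C_1,C_2$, there is a $\beta$ such that
$\pr(\|(A_0+H)^{-1}\|\ge n^\beta)=O(n^{-C_1})$, uniformly over deterministic $H$
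with $\|H\|\le n^{C_2}$. Conditioning on $A_1,\dots,A_d$, we find a $\beta$ for which
the random set
\[
\mathcal B=\{z:\|A(\psi(z))^{-1}\|\ge n^\beta\}
\]
contains each point of our disk with probability $O(n^{-10})$. With probability
tending to one, $\mathcal B$ has area at most $n^{-9}$ in the disk, $0\notin\mathcal B$,
and $\|A_k\|\le n^2$ for all $k$. On this event the subharmonic function
$\log|\det M|$ is at most $Cn\log n$ on a larger disk and at least $-Cn\log n$ at
the origin. By the Poisson--Jensen formula its $L^2$ norm on our disk is
$O(n\log n)$. Also $|h_n^\eta|\le C_\eta n\log n$. So the integral over $\mathcal B$
tends to zero in probability.

Off $\mathcal B$ we have $S_j\ge n^{-2\beta}$, and therefore
\begin{equation}\label{trunc}
\ev\bigl[Y_j^\eta(z)-Y_j^0(z);\,z\notin\mathcal B\bigr]
\le\int_{n^{-2\beta-1}}^\eta\pr(S_j(z)<tj)\,\frac{dt}t .
\end{equation}
The probability is at most $Ce^{-cj}$ by Lemma \ref{tail}, which disposes of
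$j>n^{1/3}$. For smaller $j$, pick an $\FF_j$-measurable unit vector $v$ in the
range of $P_j$. Then $S_j\ge|a_jv|^2$, and $\ev\|v\|_\infty^4\le u_j\le Cn^{-1/3}$.
Either the real or the imaginary part of $a_jv$ has conditional variance at least
$1/2$, so the Berry--Esseen theorem gives
\[
\pr(S_j<tj)\le C\sqrt{tj}+Cn^{-1/12}.
\]
Taking the geometric mean of the two bounds, the sum of \eqref{trunc} over $j$ is
at most $C\eta^{1/4}+o(1)$. Likewise $\sum_j(m_j^\eta-m_j^0)\le C\eta^{1/4}$. This
completes the step.

From now on $\eta>0$ is fixed and omitted from the notation for $Y_j$ and $m_j$.
Whenever $P_j(z)$ has rank larger than $j$, we replace it by a fixed projection of
rank $j$. This happens only for $z\in\mathcal B$, so it affects neither Step 1 nor
Lemma \ref{overlap}.

\medskip\noindent{\em Step 2: one row.} Let $Z_j=S_j/j-1$ and $R_j=Y_j-Z_j$. Then
$\ev[Z_j\mid\FF_j]=0$, and expanding the fourth moments gives
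\begin{align}
j^2\,\ev[Z_j(z)Z_j(w)\mid\FF_j]={}&|\rho(z,w)|^2\Tr P_j(z)P_j(w)
+|\tau\rho(z,\bar w)|^2\Tr P_j(z)\overline{P_j(w)}\notag\\
&+\kappa\sum_k|\psi_k(z)\psi_k(w)|^2\sum_iP_j(z)_{ii}P_j(w)_{ii}.\label{onerow}
\end{align}
Lemma \ref{overlap} applies to the pair $A(\psi(z)),A(\psi(w))$. It also applies to
the pair $A(\psi(z)),\overline{A(\psi(w))}$, whose correlation has modulus
$|\tau\rho(z,\bar w)|$. In the two cases $\sigma\ge c|z-w|$ and $\sigma\ge c|z-\bar w|$.
Thus $|\log\sigma|$ is integrable in $(z,w)$, and in the second case also on the
diagonal $w=z$.

Taylor's formula gives $|R_j+Z_j^2/2|+R_j^2\le C_\eta|Z_j|^q$, and by \eqref{quad}
\begin{equation}\label{summable}
\ev[\,|Z_j|^q\mid\FF_j]\le Cj^{-q/2},
\end{equation}
which is summable in $j$.

Now fix $j$ and nonreal points $z,w$ with $z\ne w,\bar w$. Let $Q(z)$ be an
$n\times j$ isometry onto the range of $P_j(z)$. Given $\FF_j$, the vector
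\[
\bigl(a_j(\psi(z))Q(z),\ a_j(\psi(w))Q(w)\bigr)\in\CC^{2j}
\]
is a sum of $n$ independent terms. By \eqref{tbound}, its Lyapunov ratio, its
pseudo-covariance and the cross-covariance of its two halves all tend to zero in
probability. So the conditional law of $(S_j(z),S_j(w))$ converges in probability
to that of two independent copies of $\gamma_j$. With the uniform integrability
from \eqref{summable}, we conclude that
\begin{equation}\label{fixedj}
\ev[R_j(z)\mid\FF_j]\to m_j,\qquad\Cov(R_j(z),R_j(w)\mid\FF_j)\to0\qquad\text{in }L^1 .
\end{equation}

\medskip\noindent{\em Step 3: summing over the rows.} Decompose
\[
h_n^\eta=\sum_j\bigl(\ev[R_j\mid\FF_j]-m_j\bigr)+\sum_j\bigl(R_j-\ev[R_j\mid\FF_j]\bigr)+\sum_jZ_j .
\]
For the first sum, consider
\[
\ev[R_j(z)\mid\FF_j]-m_j+\tfrac12\bigl(\ev[Z_j(z)^2\mid\FF_j]-1/j\bigr).
\]
This is $O(j^{-q/2})$ by Taylor's formula, applied to both $S_j$ and $\gamma_j$. For
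fixed $j$ and nonreal $z$ it tends to zero in $L^1$, by \eqref{fixedj},
\eqref{onerow} and \eqref{tbound}. Hence its sum over $j$ tends to zero. By
\eqref{onerow} with $w=z$ and \eqref{tlimit}, the first sum converges in $L^1$ to
$\mu(z)$. The logarithmic bound of Lemma \ref{overlap} lets us integrate this
against $g$.

The second sum consists of martingale differences. Its integral against $g$ has
variance
\[
\sum_j\iint g(z)g(w)\,\ev\Cov(R_j(z),R_j(w)\mid\FF_j)\,d^2z\,d^2w,
\]
which tends to zero by \eqref{summable}, \eqref{fixedj} and dominated convergence.

The third sum gives the martingale differences $Z_j(g)=\int gZ_j\,d^2z$. By
\eqref{onerow} and Lemma \ref{overlap}, the sum of their conditional variances
converges in $L^1$ to $\iint g(z)g(w)\Gamma(z,w)$. For fixed $j$ we have
$\ev Z_j(g)^2\to0$ by \eqref{tbound}. For any $\ep>0$ and $J$, then,
\eqref{summable} gives
\[
\limsup_n\sum_j\ev\bigl[Z_j(g)^2;\,|Z_j(g)|>\ep\bigr]\le C\ep^{2-q}\sum_{j>J}j^{-q/2}.
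\]
Letting $J\to\infty$ verifies Lindeberg's condition. The martingale central limit
theorem \cite[Corollary 3.1]{HH} completes the proof of Theorem \ref{field}.
\qed

\begin{proof}[Proof of Theorem \ref{noise}]
With probability tending to one $\det M$ is not identically zero, and then
\[
\sum_kf(z_k)-n\int fp\,d^2z=\frac1{4\pi}\int h_n\,\Delta f\,d^2z .
\]
So the first statement follows from Theorem \ref{field}. In the Gaussian case
$\ev h_n=0$, the intensity is exactly $np$, and \eqref{energy} gives
$\Var\sum_kf(z_k)\le\sigma_f^2$ for every $n$. By \eqref{h1},
$\sigma_f^2\le C\|f\|_{H^1}^2$ for functions supported in a fixed disk. As the
intensity is bounded, Fatou's lemma extends this variance bound to all such
$f\in H^1$. Approximating $f$ in $H^1$ by smooth functions now gives the second
statement.
\end{proof}

\end{document}
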